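\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{shitov}{Shitov's theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of Shitov's theorem]{A short proof that
$\M_{8k+4}(\mathbb{Z}_2)$ is nil-clean of index four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shitov proved that a direct sum of an odd number of companion matrices of
$t^4+t^3+1$ over $\F_2$ is not of the form $P+Q$ with $P^2=P$ and $Q^3=0$.
We prove this by showing, in four short equations, that the nilpotent
matrix $Q$ would be injective. The proof uses no traces, change of basis,
block matrices or parity, and it works for any number of summands.
\end{abstract}

\maketitle

\section{Known results and what is new}

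A ring is \emph{nil-clean of index $k$} if each of its elements is a sum
$p+q$ with $p^2=p$ and $q^k=0$, and $k$ is the least positive integer with
this property. Breaz, C\u{a}lug\u{a}reanu, Danchev and Micu~\cite{BCDM}
proved that every square matrix over $\F_2=\mathbb{Z}_2$ is the sum of an
idempotent $P$ and a nilpotent $Q$. \v{S}ter~\cite{Ster18} proved that one
can always take $Q^4=0$. He also showed that one cannot take $Q^3=0$ for
$C$ or $C\oplus C$, where
\[
C=\begin{pmatrix}0&0&0&1\\1&0&0&0\\0&1&0&0\\0&0&1&1\end{pmatrix}.
\]
This is the companion matrix of $t^4+t^3+1$, so $C^4+C^3=I$. Answering a
question from \cite{Ster18,Breaz}, Shitov~\cite{Shitov} proved the
following.

\begin{shitov}
A direct sum of an odd number of copies of $C$ is not a sum $P+Q$ of
matrices over $\F_2$ with $P^2=P$ and $Q^3=0$.
\end{shitov}

With \v{S}ter's upper bound, this shows that $\M_{8k+4}(\F_2)$ is nil-clean
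of index four. Later \v{S}ter \cite[Theorem~3]{Ster22} removed the oddness
assumption: in a nonzero unital ring of characteristic $2$, no element $a$
with $a^4+a^3+1=0$ is the sum of an idempotent and an element of cube zero.
(This statement is quoted from \cite[Section~2]{PD}.)

The contribution of this note is the proof in Section~\ref{sec:proof}. It
gives Shitov's theorem and \v{S}ter's extension at once, cites no result,
and omits no calculation. Section~\ref{sec:compare} compares it with
earlier arguments. Section~\ref{sec:rank} records a by-product that is not
needed for the main proof.

\section{The proof}\label{sec:proof}

\begin{theorem}\label{main}
Let $P,Q$ be linear operators on a nonzero vector space $V$ over $\F_2$,
with $P^2=P$ and $Q^3=0$. Then $A=P+Q$ does not satisfy $A^4+A^3=I$.
\end{theorem}

\begin{proof}
Suppose it does. Put $S=QP$ and $T=Q^2P$, so that $QS=T$, $QT=0$ and
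$TP=T$. Let $v$ be any vector in $\ker Q$. Since $Av=Pv$ and $(A+I)P=S$,
\[
v=A^2(A+I)Av=A^2Sv=(P+PQ+QP+Q^2)Sv.
\]
This is \eqref{e1} below. Applying $Q$ gives \eqref{e2}, and applying $Q$
again gives \eqref{e3}:
\begin{align}
v&=P(S+T)v+S^2v,\label{e1}\\
0&=S(S+T)v+TSv,\label{e2}\\
0&=T(S+T)v.\label{e3}
\end{align}
Add the three equations. The terms $S^2v$ and $TSv$ cancel, leaving
\begin{equation}\label{e4}
v=P(S+T)v+(S+T)Tv.
\end{equation}
Now \eqref{e3} holds for every vector of $\ker Q$, in particular for $v$
and $Tv$. So $T$ kills both terms on the right of \eqref{e4}, and $Tv=0$.
Then \eqref{e4} gives $v\in\im P$, so $Av=Pv=v$ and $v=A^4v+A^3v=v+v=0$.
Thus $Q$ is injective, which contradicts $Q^3=0$.
\end{proof}

Every direct sum $A$ of copies of $C$ satisfies $A^4+A^3=I$, so Shitov's
theorem follows. For \v{S}ter's extension, let the ring act on itself by
left multiplication; the space $V$ need not be finite-dimensional.

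\section{Comparison with earlier arguments}\label{sec:compare}

The proof in \cite{Shitov} has four stages.
\begin{enumerate}
\item[(a)] Expand $(P+Q)^4+(P+Q)^3$, a sum of $24$ noncommutative words,
and reduce it to six terms. This calculation is left to the reader.
\item[(b)] Diagonalize $P$, split $Q$ into four blocks, and evaluate a
corner block of the six-term identity.
\item[(c)] Recognize this block as a commutator equal to an identity
matrix, and take its trace to see that the corank of $P$ is even.
\item[(d)] Take a second trace, using that nilpotent matrices have trace
zero, that the order is even, and that the number of copies of $C$ is odd.
\end{enumerate}
In the proof above, restricting to $\ker Q$ from the start replaces (a) by
the four-term expansion of $(P+Q)^2$. Equation \eqref{e1} is what remains
of Shitov's identity on $\ker Q$, but we never need to find that identity.
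Stages (b)--(d) are replaced by applying $Q$ twice, adding, and applying
$T$. Beyond the ring axioms, the only fact used is that a nilpotent map on
a nonzero space is not injective.

\v{S}ter's argument in \cite{Ster22} is ring-theoretic. I know that paper
only through the account in \cite{PD}, so I cannot give a step-by-step
comparison with it. A related device, multiplying a polynomial identity by
a square-zero summand to remove terms, is used in \cite{PD} for a different
decomposition problem.

\section{A by-product}\label{sec:rank}

To show that a given $v\in\ker Q$ is zero, the proof uses the relation
$A^4+A^3=I$ on only two vectors, $v$ and $Tv$. It therefore yields a rank
bound with no further calculation.

\begin{corollary}\label{rank}
If $A=P+Q$ in $\M_n(\F_2)$, with $P^2=P$ and $Q^3=0$, then
\[
\rank(A^4+A^3+I)\geqslant n/6 .
\]
\end{corollary}

\begin{proof}
Put $F=A^4+A^3+I$, define $S$ and $T$ as before, and consider the linear
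map
\[
\ker Q\longrightarrow \im F\oplus\im F,\qquad v\longmapsto (Fv,\,FTv).
\]
If $v$ is in its kernel, then \eqref{e1}--\eqref{e4} hold for both $v$ and
$Tv$, and $v=0$ follows exactly as in Theorem~\ref{main}. Hence
$\dim\ker Q\leqslant 2\rank F$. Finally,
$n=\dim\ker Q^3\leqslant 3\dim\ker Q$.
\end{proof}

Shitov~\cite{Shitov} conjectured that $\M_n(\F_2)$ is nil-clean of index
four for all $n\geqslant8$. The rank bound gives all but three of these
cases.

\begin{corollary}\label{orders}
The ring $\M_n(\F_2)$ is nil-clean of index four for $n=4$ and for every
$n\geqslant 8$ with $n\notin\{10,11,15\}$.
\end{corollary}

\begin{proof}
The index is at most four by \cite{Ster18}. Write $n=4m+r$ with
$0\leqslant r\leqslant3$, and let $A$ be the direct sum of $m$ copies of
$C$ and the $r\times r$ zero matrix. Then $A^4+A^3+I$ has rank $r$. Each
listed $n$ satisfies $n>6r$, so by Corollary~\ref{rank} the matrix $A$ is
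not the sum of an idempotent and a matrix of cube zero.
\end{proof}

These two corollaries may overlap with results in \cite{Ster22}, and I
claim no priority for their statements.

\end{document}
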